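# The Constant-Depth Complexity of Planted Orthogonal Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planted $k$-Orthogonal Vectors conjecture of Kühnemann, Polak, and Rosen is proved for constant-depth circuits, with size measured in wires. In dimension $c\log n$, the number of wires needed is shown to be $n^{k-\Theta(c^{-1/k})}$. In particular, the Orthogonal Vectors Conjecture holds in logarithmic dimension for circuits of every constant depth; depth 3 was the subject of a conjecture of Kane and Williams. The method also gives the exact exponent of detecting a planted pair, for every joint distribution of its coordinates. For the light bulb problem with correlation $\rho$, this exponent is $2/(1+\rho)$. The proof counts sets of positions that entail one another, then transfers this count, wire by wire, to the planted distribution.

## 1 Introduction

**Circuits and fine-grained conjectures.** An instance of $k$-OV consists of $k$ lists of $n$ vectors in $\{0,1\}^d$. A solution is a choice of one vector per list such that no coordinate is 1 in all of them. Exhaustive search gives a depth-3 circuit with $O(n^kd)$ wires. The Orthogonal Vectors Conjecture asserts that for every $\varepsilon>0$ there is a $c$ such that time $n^{k-\varepsilon}$ does not suffice in dimension $c\log n$.

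Many conditional lower bounds rest on this conjecture. The recent refutations of the 3SUM, APSP, and hyperclique hypotheses [AV26, Fis26] make unconditional evidence for it all the more valuable. For $k=2$, Kane and Williams proved it for formulas and branching programs, and conjectured a corresponding bound for depth-3 circuits [KW19, Conjecture 10].

**Planted instances.** Kühnemann, Polak, and Rosen [KPR25] proposed a hard distribution. In a *null* instance, the bits are independent and equal 1 with probability $p$. A *planted* instance has a solution at a random location, drawn so that any $k-1$ of its vectors are distributed as in a null instance. They take
$$d=c\log n,\qquad p=(1-2^{-2k/c})^{1/k}=\Theta(c^{-1/k}),\tag{1}$$
so that null instances have a solution with probability at most $n^{-k}$. Their conjecture is that, if $c\to\infty$, no algorithm distinguishes the two distributions with constant advantage in time $O(n^{k-\varepsilon})$.

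**Contributions.** We show the following for every fixed $k\ge2$.

- The planted conjecture holds for circuits of depth $o(\log n/\log\log n)$, with wires in place of time. For large constant $c$, the constant-depth complexity of the planted problem is $n^{k-\Theta(c^{-1/k})}$ (Theorems 10 and 12).
- In the worst case, $k$-OV in dimension $c\log n$ needs $n^{k-6kc^{-1/k}}$ wires at these depths. For OR-AND-OR circuits, a similar bound holds for gates (Theorem 13).
- For a planted pair with independent, identically distributed coordinates, the constant-depth exponent is given exactly by a hypercontractivity constant (Theorem 14). For the light bulb problem it is $2/(1+\rho)$ (Corollary 15).

Our Lemma 3 resembles an idea of Barloy, Cadilhac, Paperman, and Zeume [BCPZ22]. They compare *good* words with *bad* words that differ from them in one block, and prove a dichotomy. If the positions in a set of good words *entail* one another, the set is *tangled*, and it is small because its words have short descriptions. Otherwise there is a bad *limit*, which local tests cannot tell from the good words. We apply a similar dichotomy to the positions of a planted solution.

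**Related work.** Choudhury and Sreenivasaiah [CS24] proved an $\Omega((n/t)^k)$ bound for disjunctions of $t$-CNFs computing $k$-OV. Choudhury, Limaye, Sreenivasaiah, and Srinivasan [CLSS26] proved the $k$-OV conjecture for constant-depth circuits in dimension $n^{\Omega(1)}$. Lin [Lin26] obtained constant-depth bounds of the form $n^{\Omega(k)}$. Our bound has exponent tending to $k$ in logarithmic dimension, and it holds on average.

A recent preprint of Chukhin [Chu26] concerns hyperclique and OV in constant depth. We could not consult its statements. It may overlap with our results, most plausibly with the worst-case Theorem 13, and we claim no priority where it does.

Several ingredients are borrowed. Studying gates on a random subcube, and looking at the first gate that depends on too much of the planted object, is Rossman's method [Ros08, LRR17]. Our Lemma 4 is a version of his sensitivity estimate. Rectangle inequalities are the standard tool against hashing and bucketing schemes [MNP07, Dub10, ALRW17, AK20], and the exponent in Theorem 14 comes from that setting, in particular from Dubiner [Dub10]. The step we add is to apply such an inequality at each wire of an arbitrary small-depth circuit, at a cost independent of the dimension.

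**Organization of the paper.** Section 2 fixes notation. Section 3 develops entailment and the transfer to planted words. Section 4 treats depth 3 as a warm-up. Section 5 proves the main lower bound, and Section 6 the matching upper bound. Section 7 derives consequences, and Section 8 lists what remains open.

## 2 Preliminaries

Throughout, $k\ge2$ is fixed, $n$ is large, implicit constants may depend on $k$, and $\log$ is in base 2.

**Words and plantings.** A *word* assigns a letter of a finite alphabet $A$ to each position in $[k]\times[n]$. The positions $(\ell,j)$ with $j\in[n]$ form *row* $\ell$. The alphabet may depend on $n$; for $k$-OV it is $\{0,1\}^d$.

A *planting* is a distribution $\nu$ on $A^k$ under which any $k-1$ coordinates are independent. We write $\mu_1,\dots,\mu_k$ for its marginals and $\mu$ for their product. A *null word* has independent letters, with law $\mu_\ell$ in row $\ell$.

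**Good and bad words.** Draw independently a null word $w$, a uniform $i\in[n]^k$, and a tuple $a\in A^k$. We write $\Pr_\nu$ or $\Pr_\mu$ according to the law of $a$. For $S\subseteq[k]$, let $w^S$ be $w$ with $a_\ell$ written at position $(\ell,i_\ell)$ for each $\ell\in S$.

We call $w^{[k]}$ *good* and the other $w^S$ *bad*. Under $\nu$, the good word is the planted instance and each bad word is distributed as a null word. The *advantage* of a Boolean function $C$ is
$$\bigl|\Pr\nolimits_\nu[C(w^{[k]})=1]-\Pr[C(w)=1]\bigr|.$$

**Dependence.** For a function $F$ on words and $U\subseteq[k]$, let
$$\operatorname{dep}_U(F)=\{\ell\in U\mid F(w^S)\ne F(w^{S\cup\{\ell\}})\text{ for some }S\subseteq U\}.$$
This random set does not involve $a_\ell$ for $\ell\notin U$. Write $\operatorname{dep}$ for $\operatorname{dep}_{[k]}$. Removing indices one at a time gives $F(w^S)=F(w^{S\cap\operatorname{dep}(F)})$. Hence
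$$\operatorname{dep}(F)=U\quad\Longrightarrow\quad\operatorname{dep}_U(F)=U.\tag{2}$$

**Lemma 1.** *The advantage of $C$ is at most $2^k\Pr_\nu[\operatorname{dep}(C)=[k]]$.*

*Proof.* Consider $\Delta=\sum_{S}(-1)^{k-|S|}C(w^S)$. The bad words are null and their signs sum to $-1$, so $|\mathbb E_\nu\Delta|$ is the advantage. We always have $|\Delta|\le2^k$. If some $\ell$ lies outside $\operatorname{dep}(C)$, the terms $S$ and $S\cup\{\ell\}$ cancel in pairs, so $\Delta=0$. ∎

**Circuits.** Circuits have AND and OR gates of unbounded fan-in. Negations are pushed to the inputs, which at most doubles the size. In the lower bounds, a *source* may be any Boolean function of the letter at one position. In the upper bounds, sources are input bits and their negations.

Let $g$ be a gate with inputs $f_1,\dots,f_e$. Its $j$-th *prefix* $g_j$ applies the same operation to $f_1,\dots,f_j$, so that $g=g_e$. A circuit with $W$ wires has $W$ prefixes. A *node* is a source or a prefix.

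Put $t=\lceil4k\log n\rceil$. A *probe* of the circuit is a function on words computed by a decision tree of depth at most $t$ that queries nodes. Its values need not be Boolean.

**Restrictions.** A $\sigma$-random restriction leaves each Boolean variable free with probability $\sigma$ and otherwise fixes it uniformly, all independently.

**Lemma 2** (Switching Lemma [Hås86]; see [O'D14, Section 4.4]). *Under a $\sigma$-random restriction, a CNF or DNF of width at most $t$ has decision-tree depth at least $h$ with probability at most $(5\sigma t)^h$.*

## 3 Entailment and lower bounds for planted words

### 3.1 Tangled sets are few, nontangled ones give limits

Fix a decision tree of depth at most $h$, with $h\ge1$, and a Boolean input $z$. For a set $X$ of positions, let $z\oplus X$ be $z$ with these positions flipped. We adapt the vocabulary of [BCPZ22].

**Definition.** A set $X$ *entails* a position $y$ if the tree queries $y$ on $z\oplus X'$ for some $X'\subseteq X$. A set $Y$ is *tangled* if every $X\subsetneq Y$ entails some position of $Y\setminus X$.

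**Lemma 3.** *At most $(2^sh)^s$ sets of size $s$ are tangled. If $Y$ is not tangled, there is a $y\in Y$ such that the output on $z\oplus Y'$, for $Y'\subseteq Y$, does not depend on whether $y\in Y'$.*

*Proof.* A tangled set can be listed as $y_1,\dots,y_s$ so that $\{y_1,\dots,y_j\}$ entails $y_{j+1}$ for $0\le j<s$. A set of size $j$ entails at most $2^jh$ positions. Each element is therefore described, given the previous ones, by an integer in $[2^sh]$.

Suppose now that $X\subsetneq Y$ entails no position of $Y\setminus X$, and let $Y'\subseteq Y$. The word $z\oplus Y'$ acts as a limit: it agrees with $z\oplus(Y'\cap X)$ at every position queried on the latter. The two reach the same leaf, so any $y\in Y\setminus X$ will do. ∎

For circuits of depth $D\ge1$, put
$$\Lambda=(10t)^{kD}\bigl(1+(2^kt^2)^k\bigr)=(\log n)^{O(D)}.$$

**Lemma 4.** *Let $F$ be a probe of a circuit of depth $D$ with at most $n^{3k}$ wires. For every $U\subseteq[k]$,*
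$$\Pr\nolimits_\mu[\operatorname{dep}_U(F)=U]\le\Lambda\, n^{-|U|}.$$

*Proof.* We generate $(w,i,a)$ in a different way. Draw two null words $u^0,u^1$, a uniform $z\in\{0,1\}^{[k]\times[n]}$, and a uniform $i$, all independently. Put $w_y=u^{z_y}_y$ at each position $y$, and $a_\ell=u_y^{1-z_y}$ for $y=(\ell,i_\ell)$. This gives the law $\Pr_\mu$. Passing from $w$ to $w^S$ amounts to flipping $z$ at the positions $(\ell,i_\ell)$ with $\ell\in S$.

For fixed $u^0,u^1$, the circuit is a Boolean circuit in $z$ whose sources are literals or constants. Let $R$ contain each position with probability $\sigma=(10t)^{-D}$, independently of everything else. Fixing $z$ outside $R$ is a $\sigma$-random restriction. We view it as $D$ successive $1/(10t)$-random restrictions.

Suppose that before round $j$, all nodes of depth less than $j$ have decision trees of depth at most $t$. Each prefix of depth $j$ is then a CNF or DNF of width $t$. By Lemma 2, it has such a tree after round $j$, except with probability $2^{-t}$. So, except with probability $n^{3k}2^{-t}\le n^{-k}$, all nodes end up with such trees. In that case the restriction of $F$ has a decision tree of depth at most $t^2$, which we choose without reference to $i$.

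Let $Y=\{(\ell,i_\ell)\mid\ell\in U\}$, and let $E$ be the event $\operatorname{dep}_U(F)=U$. Since $E$ and $Y$ do not involve $R$,
$$\Pr[E\text{ and }Y\subseteq R]=\sigma^{|U|}\Pr[E].$$
If $E$ holds, $Y\subseteq R$, and the tree exists, then $Y$ is tangled by Lemma 3. Given $u^0,u^1,z,R$, the set $Y$ is uniform among $n^{|U|}$ sets, of which at most $(2^kt^2)^k$ are tangled. Thus
$$\sigma^{|U|}\Pr[E]\le n^{-k}+(2^kt^2)^k\,n^{-|U|}.\qquad∎$$

### 3.2 From independent letters to planted letters

Lemma 4 is about $\mu$, whereas Lemma 1 is about $\nu$. The two laws are far apart, but we will only need to compare them on events of a special shape.

**Definition.** Let $0\le\eta<1$. A planting is *$\eta$-mixing* if for all $\ell\ne\ell'$ and $X,X'\subseteq A$, conditionally on any possible value of the other $k-2$ letters,
$$\Pr\nolimits_\nu[a_\ell\in X,\ a_{\ell'}\in X']\le\bigl(\mu_\ell(X)\,\mu_{\ell'}(X')\bigr)^{1-\eta}.$$

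**Lemma 5.** *Let $\nu$ be $\eta$-mixing and $\ell\ne\ell'$. Let $E,E'$ be events determined by $(w,i,a)$, where $E$ does not involve $a_{\ell'}$ and $E'$ does not involve $a_\ell$. Then*
$$\Pr\nolimits_\nu[E\cap E']\le\Pr\nolimits_\mu[E\cap E']^{1-\eta}.$$

*Proof.* Condition on $w$, $i$, and the other $k-2$ letters of $a$. These have the same joint law under $\mu$ and $\nu$. The event becomes a rectangle $\{a_\ell\in X,\ a_{\ell'}\in X'\}$, so the inequality holds conditionally. Now average, using the concavity of $x\mapsto x^{1-\eta}$. ∎

## 4 Warm-up: OR-AND-OR circuits need many gates

Consider a disjunction of CNFs, and count every clause as a gate. Here one can argue from the output downwards, as in [BCPZ22].

**Proposition 6.** *Let $\nu$ be $\eta$-mixing, and let $C$ be a disjunction of CNFs with $s\le n^k$ gates. Under $\nu$, the probability that $C$ accepts the good word and rejects all bad words is at most $k!\,s^{1+\eta}(\Lambda n^{-k})^{1-\eta}$, where $D=3$.*

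*Proof.* In each clause, merge the sources that read the same position. The circuit then has at most $n^{3k}$ wires. For a CNF $g$, let $F_g(v)$ be its first clause that is false on $v$, or $\bot$ if there is none. Binary search on the prefixes of $g$ shows that $F_g$ is a probe.

In the event considered, some CNF $g$ accepts the good word and rejects all bad ones. Say that $\ell$ *repairs* a clause if the clause has a source at position $(\ell,i_\ell)$ that is true on $a_\ell$. For $S\subsetneq[k]$, the clause $F_g(w^S)$ is false on $w^S$ and true on the good word, so some $\ell\notin S$ repairs it. There is thus an ordering $\ell_1,\dots,\ell_k$ of $[k]$ such that, with $S_j=\{\ell_1,\dots,\ell_j\}$,
$$\ell_j\text{ repairs }F_g(w^{S_{j-1}})\qquad(1\le j\le k).\tag{3}$$

Fix $g$ and the ordering. For a clause $K$, let $Q_K$ be the event that (3) holds and $F_g(w^{S_{k-1}})=K$. These events are disjoint. Each implies $F_g(w^{S_j})\ne F_g(w^{S_{j-1}})$ for all $j$, and hence $\operatorname{dep}(F_g)=[k]$. By Lemma 4, $\sum_K\Pr_\mu[Q_K]\le\Lambda n^{-k}$.

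The event $Q_K$ is the intersection of "$\ell_k$ repairs $K$", which does not involve $a_{\ell_1}$, with an event that does not involve $a_{\ell_k}$. Lemma 5 and Hölder's inequality give
$$\sum_K\Pr\nolimits_\nu[Q_K]\le s^\eta(\Lambda n^{-k})^{1-\eta}.$$
Summing over $g$ and the orderings finishes the proof. ∎

## 5 Circuits with few wires do not detect planted orthogonal vectors

There are two steps. Section 5.1 shows that every mixing planting is hard to detect. Section 5.2 shows that the planting of [KPR25] is mixing, with a parameter that does not depend on the dimension.

### 5.1 Mixing plantings are hard to detect

**Proposition 7.** *If $\nu$ is $\eta$-mixing, a circuit of depth $D$ with $W$ wires has advantage at most $8^k\Lambda W n^{-k(1-\eta)}$.*

*Proof.* We may assume $W\le n^{3k}$. Order the nodes so that each prefix $g_j$ comes after $g_{j-1}$ and after the $j$-th input of $g$.

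Suppose that $\operatorname{dep}(C)=[k]$, and take the first node whose dependence set is $[k]$. It is not a source, since a source reads one position. It is not a first prefix either, since that equals an earlier node. It is therefore some $g_j$ with $j\ge2$. This node is the AND or the OR of two earlier nodes, namely $f=g_{j-1}$ and the $j$-th input $f'$ of $g$.

The sets $U=\operatorname{dep}(f)$ and $U'=\operatorname{dep}(f')$ are proper subsets of $[k]$, and their union is $[k]$. By (2),
$$\operatorname{dep}_U(f)=U\quad\text{and}\quad\operatorname{dep}_{U'}(f')=U'.\tag{4}$$

Now fix one of the at most $4^kW$ choices of $g_j,U,U'$. We bound the probability of (4).

The pair $(f,f')$ is a probe, and (4) implies that its dependence set is $[k]$. By Lemma 4, the event (4) has probability at most $\Lambda n^{-k}$ under $\mu$.

Pick $\ell\notin U'$ and $\ell'\notin U$. They are distinct because $U\cup U'=[k]$. The first condition in (4) does not involve $a_{\ell'}$, and the second does not involve $a_\ell$. By Lemma 5, the event (4) has probability at most $(\Lambda n^{-k})^{1-\eta}$ under $\nu$. A union bound and Lemma 1 conclude. ∎

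For two rows, we will also need an asymmetric version.

**Proposition 8.** *Let $k=2$ and $\lambda_1,\lambda_2\in[0,1]$. Suppose that $\nu(X_1\times X_2)\le\mu_1(X_1)^{\lambda_1}\mu_2(X_2)^{\lambda_2}$ for all $X_1,X_2\subseteq A$. Then a circuit of depth $D$ with $W$ wires has advantage at most $8\Lambda Wn^{-\lambda_1-\lambda_2}$.*

*Proof.* Follow the previous proof. There are now at most $2W$ events (4). Up to exchanging $f$ and $f'$, each says that $f(w^{\{1\}})\ne f(w)$ and $f'(w^{\{2\}})\ne f'(w)$.

Given $(w,i)$, this is a rectangle whose sides have some measures $x_1,x_2$. Lemma 4 gives $\mathbb E x_1,\mathbb Ex_2\le\Lambda/n$ and $\mathbb E[x_1x_2]\le\Lambda/n^2$. Assume by symmetry that $\lambda_1\ge\lambda_2$. By Hölder's inequality, the $\nu$-probability of the event is at most
$$\mathbb E[x_1^{\lambda_1}x_2^{\lambda_2}]\le\mathbb E[x_1x_2]^{\lambda_2}\,\mathbb E[x_1]^{\lambda_1-\lambda_2}\le\Lambda n^{-\lambda_1-\lambda_2}.\qquad∎$$

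### 5.2 Planted orthogonal vectors are mixing

Let $0<p\le1/8$ and $\kappa=p/(1-p)$. Put $\phi(1)=1$ and $\phi(0)=-\kappa$. On a $p$-biased bit, $\mathbb E\phi=0$ and $\mathbb E\phi^2=\kappa$.

Consider the distribution on $\{0,1\}^k$ whose density with respect to independent $p$-biased bits is
$$1-\phi(z_1)\cdots\phi(z_k).$$
It gives $z$ the mass $p^{|z|}(1-p)^{k-|z|}-(-1)^{k-|z|}p^k$, which is the distribution of [KPR25]. The all-ones string has mass zero. Since $\mathbb E\phi=0$, any $k-1$ bits are independent and $p$-biased.

Using this distribution independently in $d$ coordinates defines a planting $\nu_{p,d}$ over $A=\{0,1\}^d$, which always produces a solution.

**Lemma 9.** *For every $d$, the planting $\nu_{p,d}$ is $4p$-mixing.*

*Proof.* Let $\eta=4p$ and $q=1/(1-\eta)$. Condition on $k-2$ of the vectors. The $d$ pairs of bits of the two remaining vectors are independent. Each pair has a density $1-\theta\phi(x)\phi(y)$, where $\theta$ is a power of $-\kappa$. Thus $\theta=1$ or $|\theta|\le\kappa$.

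We claim that, for independent $p$-biased bits $x,y$ and all $f,g\ge0$,
$$\mathbb E\bigl[f(x)g(y)(1-\theta\phi(x)\phi(y))\bigr]\le\|f\|_q\|g\|_q.\tag{5}$$

This suffices, because (5) extends to $d$ coordinates by induction. Indeed, apply it in the first coordinate with the others fixed. Then apply the induction hypothesis to the functions $x'\mapsto\|f(\cdot,x')\|_q$ and $y'\mapsto\|g(\cdot,y')\|_q$. Taking indicator functions gives the lemma.

To prove (5), we may assume $\mathbb Ef=\mathbb Eg=1$. Write $f=1+s\phi$ and $g=1+s'\phi$, where $s,s'\in[-1,1/\kappa]$. By symmetry, assume $|s|\ge|s'|$. The left side of (5) equals $1-\theta ss'\kappa^2$. Since $\|g\|_q\ge1$, we are done unless $-\theta ss'>0$.

In that case $|\theta s'|\le1$. This is clear if $|\theta|\le\kappa$. If $\theta=1$, then one of $s,s'$ lies in $[-1,0)$, so $|s'|\le1$. We also have $|\theta s'|\le|s|$. Therefore
$$-\theta ss'\le\min(|s|,s^2)\le\frac{3s^2}{2+|s|}.\tag{6}$$

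Next let $\psi(s)=(1+s)\ln(1+s)-s$. Then $\psi(s)\ge s^2/(2+|s|)$ for all $s\ge-1$. For $s\ge0$, this follows from $\ln(1+s)\ge2s/(2+s)$. For $s\le0$, it follows from $\psi(0)=\psi'(0)=0$ and $\psi''\ge1$.

Jensen's inequality, for the probability measure of density $f$, gives
$$\ln\|f\|_q=\tfrac1q\ln\mathbb E[f\cdot f^{q-1}]\ge\eta\,\mathbb E[f\ln f]=\eta\,\mathbb E[\psi(f-1)]\ge4p^2\psi(s).$$
Finally, $3\kappa^2\le4p^2$ because $p\le1/8$. With (6), we obtain
$$1-\theta ss'\kappa^2\le\exp\bigl(3\kappa^2\psi(s)\bigr)\le\|f\|_q\le\|f\|_q\|g\|_q.\qquad∎$$

**Theorem 10** (Planted OV Conjecture for small depth). *Let $0<p\le1/8$ and $d\ge1$, both possibly depending on $n$. A circuit of depth $D$ with $W$ wires distinguishes planted from null instances of $k$-OV with advantage at most*
$$W\cdot n^{-k(1-4p)}\cdot(\log n)^{O(D)}.$$
*In particular, if $p\to0$ and $D=o(\log n/\log\log n)$, constant advantage requires $n^{k-o(1)}$ wires.*

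*Proof.* Combine Proposition 7 and Lemma 9. ∎

## 6 Sieving matches the lower bound

We now show that a loss of order $p$ in the exponent is unavoidable. We use bucketing [Dub10], with filters arranged in levels as in [MO15]. Lists are shortened by cutting them into chunks, much as in [KW19].

We will use the standard fact that a symmetric function of $N=O(\log n)$ bits has a depth-3 circuit with $n^{o(1)}$ wires. To build it, cut the input into about $\sqrt N$ blocks, guess the weight of each block, and check the guesses with a CNF.

### 6.1 A constant-depth sieve

Let $k=2$. Fix the following constants:

- a distribution $\pi$ on $B\times B$, where $B$ is finite;
- a rectangle $X_1\times X_2$ of $\pi$-measure $\beta_1$, whose sides have marginal measures $x_1,x_2$;
- a number $\beta$ with $0<\beta<\beta_1$, and an integer $L\ge1$.

Let $m,r=\Theta(\log n)$ be integers with $r\le(\beta_1-\beta)m/2$. A letter consists of $L$ *levels* of $m$ symbols of $B$, and the planting is $\pi^{\otimes Lm}$. Each letter may carry $O(\log n)$ further bits, which are simply copied along with it. Put $n_\ell=\max(1,nx_\ell^{rL})$.

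**Lemma 11.** *A circuit of depth $O(L)$ outputs a list of candidates, each blank or a pair of input letters from the two rows, that contains the planted pair with probability $1-o(1)$. The numbers of wires and of candidates are at most*
$$n^{o(1)}\beta^{-rL}\bigl(n_1n_2+\beta^{-2r}(n_1+n_2)\bigr).$$

*Proof.* For each level, draw $N=\lceil\beta^{-r}\ln n\rceil$ independent uniform $r$-subsets of its $m$ places, called *filters*. A letter of row $\ell$ *passes* a filter if its symbols at these places all lie in $X_\ell$.

For each row $\ell$ and each sequence of filters from levels $1,\dots,j$, the circuit computes an array. For $j=0$, this is the row itself. To extend the sequence by a filter, cut the array into chunks of length $\lceil x_\ell^{-r}/\ln n\rceil$. From each chunk, keep the first letter that passes, or a blank if none does. For each sequence of length $L$, output all pairs from its two arrays.

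*Size.* At level $j$, the arrays of row $\ell$ have at most $n^{o(1)}N^j\max(1,nx_\ell^{rj})$ entries in total. Since $x_\ell\ge\beta$, we have $Nx_\ell^r\ge1$, so this bound is largest at $j=L$. Each entry is computed in constant depth, with a number of wires quadratic in the chunk length up to a factor $n^{o(1)}$. This is at most $n^{o(1)}\beta^{-2r}$. Finally, there are at most $n^{o(1)}N^Ln_1n_2$ candidates.

*Correctness.* With probability $1-o(1)$, each level has at least $(\beta+\beta_1)m/2\ge\beta m+r$ places where the planted pair lies in $X_1\times X_2$. A random filter then uses only such places with probability at least $\beta^r$. So, with probability $1-o(1)$, every level has a filter that both planted letters pass.

Follow the first such filter at each level. At level $j$, which other letters share the chunk of the planted letter of row $\ell$ is determined by the earlier levels. Each of them passes with probability $x_\ell^r$, and there are at most $x_\ell^{-r}/\ln n$ of them. Over all levels and both rows, a planted letter is thus displaced with probability at most $2L/\ln n$. By averaging, some fixed choice of filters works. ∎

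### 6.2 Sieving for orthogonal vectors

**Theorem 12.** *Let $0<p\le1/8$ be constant, and let $p^{-k}\ln n\le d=O(\log n)$. There are constant-depth circuits with $O(n^{k-p/6000})$ wires that reject every instance of $k$-OV without a solution, and accept planted instances with probability $1-o(1)$.*

*Proof.* Put $b=\lceil1/p\rceil$ and $m=\lfloor(\ln n)/(2p)\rfloor$. For each of the $n^{k-2}$ choices of vectors in rows $3,\dots,k$, we do the following.

First, find the first $mb$ coordinates at which all the chosen vectors are 1. Project rows 1 and 2 to these coordinates, padding with zeros if there are too few. This takes $n^{1+o(1)}$ wires, by the fact on symmetric functions. Next, read each projection as $m$ symbols of $B=\{0,1\}^b$, carry the original vector along, and run the sieve with $L=1$. Finally, accept if some candidate forms a solution with the chosen vectors. Instances without a solution are clearly rejected.

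It remains to set the parameters of the sieve. Consider the planted choice in rows $3,\dots,k$. The number of coordinates at which all these vectors are 1 is binomial, with mean $p^{k-2}d\ge p^{-2}\ln n$. As $mb\le\frac9{16}p^{-2}\ln n$, there are enough of them with probability $1-o(1)$.

On these coordinates, the first two planted vectors have independent pairs of bits of density $1-\phi(x)\phi(y)$. In particular, $\Pr[x=1\mid y=0]=\kappa$.

Let $X_1=B\setminus\{0^b\}$ and $X_2=\{0^b\}$. Put $u=(1-p)^b$ and $u'=(1-\kappa)^b$. Since $1\le bp\le9/8$, we have $1/5\le u'\le u\le1/2$ and
$$u-u'\ge b(\kappa-p)u'\ge p/5.$$
Thus $\beta_0=x_1x_2=u(1-u)$ lies in $[1/7,1/4]$, while
$$\beta_1=u(1-u')\ge\beta_0+p/25.$$

Take $\beta=\beta_0+p/50$ and $r=\lfloor pm/100\rfloor=(1+o(1))(\ln n)/200$. These satisfy the hypothesis of Lemma 11. Moreover, $\beta^{-r}\le n^{0.01}$, so $n_1n_2=n^2\beta_0^r$. The cost for each choice is at most
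$$n^{2+o(1)}(\beta_0/\beta)^r+n^{1.03+o(1)}.$$
Since $\ln(\beta/\beta_0)\ge\ln(1+2p/25)\ge p/25$, this is at most $n^{2-p/5000+o(1)}$. ∎

For large constant $c$, the parameters (1) satisfy the hypotheses of Theorems 10 and 12. The planted problem therefore has constant-depth complexity $n^{k-\Theta(c^{-1/k})}$.

## 7 Consequences

### 7.1 The worst case in logarithmic dimension

**Theorem 13.** *Let $c\ge k8^k$ be constant and $d=\lceil c\log n\rceil$. For large $n$:*

1. *circuits of depth $o(\log n/\log\log n)$ computing $k$-OV have at least $n^{k-6kc^{-1/k}}$ wires;*
2. *disjunctions of CNFs computing $k$-OV have at least $n^{k-12kc^{-1/k}}$ gates.*

*Proof.* Take $p=(k/c)^{1/k}\le1/8$ and $\eta=4p$. As $k^{1/k}<1.45$, we have $\eta<5.8c^{-1/k}$.

A null word has a solution with probability at most $n^k(1-p^k)^d\le n^ke^{-k\log n}=o(1)$. So, with probability $1-o(1)$, a correct circuit accepts the good word and rejects all the bad ones.

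Part 1 now follows from Theorem 10. For part 2, suppose the circuit has $s\le n^k$ gates. Proposition 6 and Lemma 9 give $s^{1+\eta}\ge n^{k(1-\eta)-o(1)}$, and hence $s\ge n^{k(1-2\eta)-o(1)}$. ∎

Kane and Williams state OV with a single list. Appending $10$ to the vectors of row 1 and $01$ to those of row 2 reduces our version to theirs.

Unrestricted algorithms solve OV in time $n^{2-1/O(\log c)}$ [AWY15]. By Theorem 13, for large $c$ no constant-depth circuit matches that bound in wires.

### 7.2 The exact exponent for a planted pair

Let $\pi$ be a distribution on $B\times B$, with $B$ finite, that is not the product of its marginals $\pi_1,\pi_2$. Call $(\lambda_1,\lambda_2)\in[0,1]^2$ *admissible* if
$$\pi^{\otimes h}(X_1\times X_2)\le\pi_1^{\otimes h}(X_1)^{\lambda_1}\,\pi_2^{\otimes h}(X_2)^{\lambda_2}$$
for all $h$ and all rectangles of positive measure in $B^h\times B^h$. The admissible pairs form a compact set containing $(1,0)$. Let $\tau(\pi)$ be the maximum of $\lambda_1+\lambda_2$ over this set.

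**Theorem 14.** *Consider two rows with the planting $\pi^{\otimes d}$.*

1. *For every $d$, constant advantage in depth $D$ requires $n^{\tau(\pi)}/(\log n)^{O(D)}$ wires.*
2. *For every $\varepsilon>0$ there are $c$ and $D$ such that, if $d\ge c\log n$, circuits of depth $D$ with $O(n^{\tau(\pi)+\varepsilon})$ wires achieve advantage $1-o(1)$.*

*Proof.* Part 1 is Proposition 8. For part 2, we find a good rectangle by duality, sieve with it, and test the candidates.

*Finding a rectangle.* Associate with each rectangle of positive measure the vector
$$v=(\xi_1,\xi_2,\zeta)=-\bigl(\log\pi_1^{\otimes h}(X_1),\ \log\pi_2^{\otimes h}(X_2),\ \log\pi^{\otimes h}(X_1\times X_2)\bigr).$$
Taking products of rectangles adds their vectors. The closure $\mathcal K$ of the positive multiples of these vectors is therefore a convex cone.

The function
$$\Phi(v,\lambda)=\zeta+\lambda_1(1-\xi_1)+\lambda_2(1-\xi_2)$$
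is affine in each argument, and $[0,1]^2$ is compact and convex. By the minimax theorem,
$$\inf_{v\in\mathcal K}\ \max_{\lambda\in[0,1]^2}\Phi=\max_{\lambda\in[0,1]^2}\ \inf_{v\in\mathcal K}\Phi.$$
On the right, the infimum is $\lambda_1+\lambda_2$ if $\lambda$ is admissible, and $-\infty$ otherwise. Both sides thus equal $\tau(\pi)$. By continuity, there are a rectangle and a $\theta>0$ such that
$$\theta\zeta+\max(0,1-\theta\xi_1)+\max(0,1-\theta\xi_2)\le\tau(\pi)+\varepsilon/4.$$

*Sieving.* Apply Lemma 11 to this rectangle, with symbols in $B^h$. Choose $\beta<\beta_1=2^{-\zeta}$ so that $\theta\log(1/\beta)\le\theta\zeta+\varepsilon/4$. Choose $L$ so that $2\theta\log(1/\beta)/L\le\varepsilon/4$. Put $r=\lceil\theta(\log n)/L\rceil$ and $m=\lceil2r/(\beta_1-\beta)\rceil$.

The sieve reads $hLm=O(\log n)$ coordinates. Using $n_1+n_2\le2n_1n_2$, it has at most $n^{\tau(\pi)+3\varepsilon/4+o(1)}$ wires and candidates.

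*Testing.* Pick $(e,e')$ with $\pi(e,e')>\pi_1(e)\pi_2(e')$. Accept a candidate if the frequency of $(e,e')$ among its first $\lfloor c\log n\rfloor$ coordinates exceeds the midpoint of these two numbers. Each test takes $n^{o(1)}$ wires.

For large $c$, Hoeffding's inequality shows that the test errs with probability at most $n^{-3}$, both on a planted pair and on an independent pair. Every nonblank candidate is one of the $n^2$ input pairs, so a null word is accepted with probability at most $1/n$. A planted word is accepted with probability $1-o(1)$. ∎

In the two-list *light bulb problem*, $\pi$ is the law of two uniform signs with correlation $\rho\in(0,1)$.

**Corollary 15.** *For the light bulb problem, Theorem 14 holds with $\tau(\pi)=2/(1+\rho)$.*

*Proof.* The two-function hypercontractivity theorem [O'D14, Section 10.1] states that $\mathbb E[f(x)g(y)]\le\|f\|_{1+\rho}\|g\|_{1+\rho}$ for $\rho$-correlated uniform sign vectors $x,y$. So $\lambda_1=\lambda_2=1/(1+\rho)$ is admissible.

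Conversely, take $X_1=X_2=\{x\mid\sum_jx_j\ge s\sqrt h\}$. Let $h\to\infty$ and then $s\to\infty$. By the central limit theorem and Gaussian tail estimates, each side has measure $e^{-(1+o(1))s^2/2}$, and the rectangle has measure $e^{-(1+o(1))s^2/(1+\rho)}$. Every admissible pair therefore satisfies $\lambda_1+\lambda_2\le2/(1+\rho)$. ∎

Dubiner's bucketing exponent is thus optimal among all constant-depth circuits. In contrast, fast matrix multiplication solves the problem in time $O(n^{1.582})$ for every constant $\rho$ [KKK18].

## 8 Conclusion

In small depth, a planted solution is detected at a single wire, through an event shaped like a rectangle. Entailment bounds the probability of this event for independent letters, and hypercontractivity carries the bound over to planted letters. This proves the planted and worst-case OV conjectures for such circuits, and gives exact exponents for planted pairs.

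Two questions remain. First, our bounds count wires, except for disjunctions of CNFs. Counting gates at every depth would require grouping the events (4) that belong to one gate, and we do not know how to do this. Second, Theorem 12 shows that the saving $\Theta(c^{-1/k})$ is right for the planted distribution only. Worst-case instances may be harder still.
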